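\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{The minimum degree Kruskal--Katona problem in higher uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_k(d)$ be the least limiting density of the shadow of $k$-uniform hypergraphs whose minimum vertex degree has density $d$. F\"uredi and Zhao asked for this function and found it for $k=3$ and $d\ge 1/4$. We answer their question asymptotically at every density when $k$ is large: uniformly for $0<d<1$,
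\[
s_k(d)=d\cdot \min\{1/d^2,\;k/d\}^{(1+o(1))/k}.
\]
For every fixed $k\ge4$ we find the exact value of $s_k$ at an infinite sequence of densities, where a blow-up of the cross-polytope is the asymptotically unique extremal hypergraph. As an application, the vertex degree threshold for covering by complete $k$-partite $k$-graphs is $\frac12-\frac{\ln 2+o(1)}{2k}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{shadow} $\partial\F$ of a $k$-uniform hypergraph ($k$-graph) $\F$ consists of the $(k-1)$-sets that lie in an edge of $\F$. Kruskal \cite{Kru} and Katona \cite{Kat} found the smallest shadow that a given number of edges can have. We recall their theorem in the form given by Lov\'asz \cite{Lov}.

\begin{theorem}[Kruskal--Katona]\label{thm:KK}
If $x\ge k$ is real and a $k$-graph $\F$ has at least $\binom xk$ edges, then $|\partial\F|\ge\binom x{k-1}$.
\end{theorem}

The extremal examples are cliques, which leave the other vertices unused. F\"uredi and Zhao \cite{FZ} asked what happens when every vertex must lie in many edges. Write $\delta(\F)$ for the minimum vertex degree. Let $s_k(d)$ be the least $s$ for which there is a sequence of $k$-graphs $\F$, whose order $n$ tends to infinity, with
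\begin{equation}\label{eq:def}
\delta(\F)\ge (d-o(1))\binom n{k-1}\qquad\text{and}\qquad |\partial\F|\le (s+o(1))\binom n{k-1}.
\end{equation}
The asymptotic form of their question is the following.

\begin{problem}[F\"uredi and Zhao]\label{pro:main}
Determine $s_k(d)$ for $k\ge3$ and $0<d<1$.
\end{problem}

They determined $s_3(d)$ for $d\ge1/4$. For general $k$ they applied Theorem~\ref{thm:KK} to the link of each vertex and obtained
\begin{equation}\label{eq:link}
s_k(d)\ge d^{\frac{k-2}{k-1}}.
\end{equation}
Disjoint cliques give equality when $d=\ell^{1-k}$ for an integer $\ell$. To our knowledge, no other value of $s_k$ was known for any $k\ge4$. Liu, Lu and Zhang \cite{LLZ1,LLZ2} studied the sparse case, in which $\delta(\F)\ge\binom t{k-1}$ and $n$ is at least quadratic in $t$, and found isolated cliques in extremal hypergraphs. Jung \cite{Jung} considered shadows under a maximum degree condition.

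Our first theorem solves Problem~\ref{pro:main} asymptotically for large $k$, at all densities at once. For fixed $d$ the ratio $s_k(d)/d$ tends to $1$, so the quantity to be found is the logarithm of this ratio.

\begin{theorem}\label{thm:large}
Let $0<d<1$ and $h=\ln(1/d)$.
\begin{enumerate}
\item[(i)] For every $k\ge3$ we have $h\le (k-1)\ln\bigl(s_k(d)/d\bigr)\le h+\ln k$.
\item[(ii)] As $k\to\infty$, uniformly for $0<h\le\sqrt k$,
\[
k\ln\frac{s_k(d)}d=h+(1+o(1))\min\Bigl\{h,\ \ln\frac kh\Bigr\}.
\]
\end{enumerate}
Consequently, as $k\to\infty$, uniformly for $0<d<1$,
\begin{equation}\label{eq:formula}
s_k(d)=d\cdot\min\{1/d^2,\;k/d\}^{(1+o(1))/k}.
\end{equation}
\end{theorem}

The lower bound in (i) is \eqref{eq:link}, and the main work is the lower bound in (ii). For fixed $d$ it doubles the gap between $d$ and the bound \eqref{eq:link}. The optimal construction changes near $d=1/k$. Above this density one should forbid the pairs of a sparse regular graph. Below it one should take a union of many large, overlapping cliques.

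Our second theorem is exact and holds in every uniformity. Split $n$ vertices into classes $A_1,B_1,\dots,A_m,B_m$ of nearly equal size, and let $\C^k_m$ consist of the $k$-sets that do not meet both $A_i$ and $B_i$ for any $i$. This is a blow-up of the $m$-dimensional cross-polytope. Define
\[
\Phi_j(p)=\sum_\Gamma(-1)^{e(\Gamma)}p^{\,j-c(\Gamma)}=1-\binom j2p+O(p^2),
\]
where $\Gamma$ runs over the bipartite graphs on $\{1,\dots,j\}$, and $e(\Gamma)$ and $c(\Gamma)$ count edges and components. Thus $\Phi_2=1-p$, $\Phi_3=1-3p+3p^2$ and $\Phi_4=1-6p+15p^2-13p^3$. By inclusion--exclusion, $\C^k_m$ satisfies \eqref{eq:def} with $d=\Phi_k(p)$ and $s=\Phi_{k-1}(p)$, where $p=\frac1{2m}$.

\begin{theorem}\label{thm:exact}
For every $k\ge4$ there is $p_0>0$ such that for all $0<p<p_0$,
\[
\Phi_{k-1}(p)\le s_k(\Phi_k(p))\le\Phi_{k-1}(p)+O_k(p^4).
\]
The first inequality is an equality if and only if $p=\frac1{2m}$ for an integer $m$. In that case, the members of any sequence attaining $s_k(\Phi_k(p))$ differ from copies of $\C^k_m$ in $o(n^k)$ edges.
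\end{theorem}

For $k=3$ the curve $(\Phi_3(p),\Phi_2(p))$ is $s=\frac12+\sqrt{(4d-1)/12}$, which was shown in \cite{FZ} to be the answer for all $d\ge (47-5\sqrt{57})/24$. Theorem~\ref{thm:exact} extends this lower bound to every $k$ for $d$ near $1$, and shows that for $k\ge4$ it is attained there only at isolated points.

Problem~\ref{pro:main} arose in the work of Han, Zang and Zhao \cite{HZZ} on tilings. They showed that $6-4\sqrt2$ is the degree threshold for covering every vertex of a $3$-graph by a complete $3$-partite $3$-graph with parts of size at least two. Their argument and Theorem~\ref{thm:large} give the threshold for large $k$.

\begin{corollary}\label{cor:cover}
Let $\eta>0$, let $k$ be large in terms of $\eta$, let $K$ be a complete $k$-partite $k$-graph with parts of size at least two, and let $n$ be large. If $H$ is an $n$-vertex $k$-graph with
\[
\delta(H)\ge\Bigl(\frac12-\frac{\ln2-\eta}{2k}\Bigr)\binom n{k-1},
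\]
then every vertex of $H$ lies in a copy of $K$. This is false with $\ln2+\eta$ in place of $\ln2-\eta$.
\end{corollary}

We derive Theorem~\ref{thm:large} from an isoperimetric inequality. The link of a vertex is always a subfamily of $\partial\F$, and we regard the proportion of $\partial\F$ that it misses as the \emph{influence} of the vertex. When all influences are small, the Kruskal--Katona bound can be improved as follows.

\begin{theorem}\label{thm:iso}
For every $\eta>0$ there is $\theta_0>0$ such that the following holds for all $n\ge k\ge3$ and $0<\theta\le\theta_0$. If $\F$ is a nonempty $n$-vertex $k$-graph with $\delta(\F)\ge(1-\theta)|\partial\F|$, and $h=\ln\frac{n^k}{k!|\F|}$, then
\[
\frac{n|\partial\F|}{|\F|}\ge k+h+(1-\eta)\min\Bigl\{h,\ \ln\frac1\theta\Bigr\}.
\]
\end{theorem}

This is a statement in the spirit of the theorem of Kahn, Kalai and Linial \cite{KKL}. The connection between influences and shadows is due to O'Donnell and Wimmer \cite{OW}, who treated $k/n$ bounded away from $0$ and $1$. For $k=o(n)$, related stability theorems follow from global hypercontractivity \cite{FKLM,KLLM}. Those results do not give the leading constant, which is what Problem~\ref{pro:main} requires. Our proof exposes the vertices of a random edge one by one. Entropy was applied to shadows in \cite{CY}, and exposure martingales to influences in \cite{FS,EWW}. The new ingredient, Proposition~\ref{pro:reveal}, limits how early we can learn that a given vertex does not extend the set being exposed.

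Section~2 contains the proofs of Theorems~\ref{thm:iso} and~\ref{thm:large} and of Corollary~\ref{cor:cover}. Section~3, which can be read independently, proves Theorem~\ref{thm:exact}. Some open questions are collected in Section~4.

\medskip
\noindent\textbf{Notation.}
Let $V$ be a probability space. We write $\Pr$ and $\E$ for the product measure on any power of $V$ and its expectation. For a tuple $x$, let $x_T$ be its restriction to the coordinates in $T$, let $x_{-i}$ be $x$ with coordinate $i$ deleted, and let $x^{i\to y}$ be $x$ with $x_i$ replaced by $y$. Put $[j]=\{1,\dots,j\}$. A set $F\subseteq V^k$ is \emph{symmetric} if it is invariant under permutations of the coordinates. For such $F$ put
\[
\partial F=\{x\in V^{k-1}:(x,v)\in F\text{ for some }v\},\qquad \delta(F)=\inf_{v}\Pr(F\mid x_k=v).
\]
An $n$-vertex $k$-graph $\F$ gives the symmetric set $F$ of all orderings of its edges. With the uniform measure on the vertices,
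\begin{equation}\label{eq:dict}
\Pr(F)=\frac{k!\,|\F|}{n^k},\qquad \Pr(\partial F)=\frac{(k-1)!\,|\partial\F|}{n^{k-1}},\qquad \delta(F)=\frac{(k-1)!\,\delta(\F)}{n^{k-1}}.
\end{equation}
Conversely, a symmetric $F$ defines a $k$-graph on $n$ independent random points of $V$. By the bounded differences inequality, this $k$-graph satisfies \eqref{eq:def} with $d=\delta(F)$ and $s=\Pr(\partial F)$ with high probability. Hence
\begin{equation}\label{eq:sample}
s_k(d)\le\Pr(\partial F)\quad\text{whenever }\delta(F)\ge d.
\end{equation}
The same sampling shows that the sequence in \eqref{eq:def} may be taken to contain a $k$-graph of every large order. In proofs of lower bounds, $V$ is finite and its measure is uniform. Throughout, $r=k-1$.

\section{Proofs of Theorem~\ref{thm:iso} and Theorem~\ref{thm:large}}

We begin with the upper bounds.

\begin{construction}\label{cons}
In (1) and (2), $V$ is a circle of length $1$.
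\begin{enumerate}
\item For $0\le\gamma<1/k$, let $F_1$ consist of the $k$-tuples whose entries are pairwise at distance at least $\gamma$.
\item For $0<y<1$, let $F_2$ consist of the $k$-tuples contained in a closed arc of length $y$.
\item For $V=[N]$, let $F_3$ consist of the $k$-tuples that omit some element of $V$.
\end{enumerate}
\end{construction}

The set $F_3$ is a version of the tribes example of Ben-Or and Linial \cite{BL}. Each $F_i$ is invariant under a transitive group of measure-preserving maps of $V$, so $\delta(F_i)=\Pr(F_i)$.

\begin{proposition}\label{pro:upper}
Let $h=\ln(1/d)$ and $\sigma=\ln(s_k(d)/d)$. Then
\begin{enumerate}
\item[(a)] $\sigma\le2(e^{h/(k-1)}-1)$;
\item[(b)] $\sigma\le(h+\ln k)/(k-1)$;
\item[(c)] $k\sigma\le h+\ln(k/h)+O(1)$, if $k$ is large and $\ln(k/h)\le h\le\sqrt k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The gaps between $j$ random points of the circle are uniformly distributed on a simplex, so all of them are at least $\gamma$ with probability $(1-j\gamma)^{j-1}$. Choose $\gamma$ so that $y:=1-k\gamma$ equals $d^{1/(k-1)}$. Then $\Pr(F_1)=d$ and $\Pr(\partial F_1)\le(y+\gamma)^{k-2}$. Therefore
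\[
\ln\frac{\Pr(\partial F_1)}d\le\ln\frac1y+\frac{k\gamma}y\le2\Bigl(\frac1y-1\Bigr).
\]

(b) By continuity we may choose $y$ with $\Pr(F_2)=d$. The arc can be taken to start at one of the $k$ points, so $d\le ky^{k-1}$. A member of $\partial F_2$ lies in an arc of length $y$, and every point of that arc extends it. Hence $\Pr(\partial F_2)\le d/y\le d(k/d)^{1/(k-1)}$.

(c) Let $\lambda=h+\ln(k/h)-C$ for a constant $C>0$, and put $N=\lceil k/\lambda\rceil$ and $y=1-1/N$. For large $k$ we have $h\le\lambda\le2h\le2\sqrt k$. Thus $k\ln(1/y)=\lambda+O(1)$ and $Ny^k=\Theta(e^Cd)$, with implied constants independent of $C$. The Bonferroni inequalities give $Ny^k(1-Ny^k/2)\le\Pr(F_3)\le Ny^k$. Since $h\ge\frac12\ln k$, we have $d=o(1)$, and we can fix $C$ so that $d\le\Pr(F_3)=O(d)$. As in (b), $\Pr(\partial F_3)\le\Pr(F_3)/y$.

Now take the product of $F_3$ with the set $F_1$ of measure $d/\Pr(F_3)$, over the product of the two spaces. Both $\delta$ and the measure of the shadow are multiplicative. By the calculation in (a), the factor $F_1$ adds $O(1/k)$ to the resulting bound on $\sigma$.
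\end{proof}

We turn to the lower bound. Choose a random set $T\subseteq[r]$ as follows: its size is uniform on $\{0,1,\dots,r\}$, and given its size it is uniform. Note that $\Pr(i\in T)=1/2$ for each $i$.

The next proposition concerns a rare event $A$ inside $G$. It bounds the chance that the coordinates in $T$ already make $A$ likely. If some coordinate is indispensable for this, the chance is at most about $1/2$. If none is, we show that information about $A$ arrives in bounded increments, and so cannot arrive early.

\begin{proposition}\label{pro:reveal}
For every $0<\eps\le1/100$ there is $\theta_0>0$ such that the following holds for all $r$, all finite $V$ and all $0<\theta\le\theta_0$. Let $A\subseteq G\subseteq V^r$ be symmetric, with $s=\Pr(G)>0$ and $\Pr(A)\le\theta s$, and suppose that
\begin{equation}\label{eq:star}
\Pr\nolimits_y(x^{i\to y}\in G)\ge1/4\qquad\text{for all }x\in A\text{ and }i\in[r].
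\end{equation}
Say that $T$ \emph{reveals} $x$ if $\Pr(A\mid x_T)\ge\eps^2\max\{s,\Pr(G\mid x_T)\}$. Then, with $L=\ln(1/\theta)$,
\[
\Pr(x\in A\text{ and $T$ does not reveal }x)\ge(1-4\eps)\min\Bigl\{\frac12,\frac L{L+\ln(1/s)}\Bigr\}\Pr(A).
\]
\end{proposition}

\begin{proof}
The bound increases with $L$, so we may assume that $\alpha:=\Pr(A)=\theta s$. Put $R=\ln(1/\alpha)=L+\ln(1/s)$ and $t=\min\{1/2,L/R\}$. Implied constants depend only on $\eps$, and $L$ is large in terms of $\eps$.

Let $w(x)$ be the probability that $T$ reveals $x$. This is a symmetric function, and
\[
\E[\one_Gw]=\E\bigl[\Pr(G\mid x_T)\one_{\{T\text{ reveals }x\}}\bigr]\le\eps^{-2}\,\E\Pr(A\mid x_T)=\eps^{-2}\alpha .
\]
Define
\[
A'=\{x\in A:w(x)>\tfrac12+\eps\},\qquad B=A\cup\{x\in G:w(x)>\eps\}.
\]
Then $\Pr(B)\le2\eps^{-3}\alpha$. On $A\setminus A'$ we have $1-w\ge(1-2\eps)t$, so we are done if $\Pr(A')\le\eps\alpha$. Assume that $\Pr(A')>\eps\alpha$, and let $\Q$ be the uniform distribution on $A'$. It suffices to prove that
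\begin{equation}\label{eq:goal}
\E_\Q[1-w]\ge(1-4\eps)L/R.
\end{equation}

\smallskip
\noindent\textbf{Step 1: bounded increments.}
Let $x\in A'$ and $i\in[r]$. With probability more than $\eps$, the set $T$ reveals $x$ and avoids $i$. Every such $T$ also reveals $x^{i\to y}$. So \eqref{eq:star} gives
\begin{equation}\label{eq:dom}
\one_{A'}(x)\le4\Pr\nolimits_y(x^{i\to y}\in B)\qquad\text{for all }x\in V^r\text{ and }i\in[r].
\end{equation}
Put $M_j=\Pr(A'\mid x_{[j]})$ and $N_j=\Pr(B\mid x_{[j]})$. The right side of \eqref{eq:dom} does not depend on $x_i$. Taking $i=j+1$ and conditioning on $x_{[j+1]}$, we get $M_{j+1}\le4N_j$.

Under $\Q$, the ratios $N_j/M_j$ form a nonnegative supermartingale that starts below $2\eps^{-4}$. Let $\Lambda=2\eps^{-5}$, and let $\tau$ be the first $j$ with $N_j>\Lambda M_j$, with $\tau=\infty$ if there is none. The maximal inequality gives $\Q(\tau<\infty)\le\eps$. Moreover,
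\begin{equation}\label{eq:jump}
\xi_j:=M_{j+1}/M_j\le4\Lambda\qquad\text{whenever }j<\tau,
\end{equation}
for every value of $x_{j+1}$.

Write $R_j=\ln(1/M_j)$. Then $R\le R_0\le R+\ln(1/\eps)$, and $R_r=0$ on $A'$. At any point of $A'$ with $\tau=\infty$, inequality \eqref{eq:jump} yields $L\le R_0\le r\ln(4\Lambda)$. So $r$ is large as well, and we may assume that $r/(r+1)\ge1-\eps$.

\smallskip
\noindent\textbf{Step 2: the rate of information.}
Given $x_{[j]}$, the function $\xi_j$ is the density of the $\Q$-conditional law of $x_{j+1}$. The relative entropy of this law with respect to the uniform measure is $D_j:=\E_\Q[\ln\xi_j\mid x_{[j]}]$. The conditional law of $(x_{j+1},\dots,x_r)$ has relative entropy $R_j$, and its $r-j$ marginals are equal because $A'$ is symmetric. By subadditivity of entropy, $(r-j)D_j\le R_j$.

Let $Y_j=\ln\xi_j-D_j$. These are martingale differences under $\Q$, and
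\[
R_{j+1}=R_j-D_j-Y_j\ge\frac{r-j-1}{r-j}R_j-Y_j .
\]
Fix an integer $\ell$ with $0\le\ell\le(1-\eps)rL/R$, so that $\ell<r$. Dividing by $r-j-1$ and summing over $j<\ell$, we obtain
\begin{equation}\label{eq:rate}
R_0-R_\ell\le\frac\ell rR_0+Z\le(1-\eps)L+O(1)+Z,\qquad\text{where }Z=\sum_{j<\ell}\frac{r-\ell}{r-j-1}\,Y_j .
\end{equation}
The coefficients in $Z$ lie in $(0,1]$. Taking expectations gives
\[
\sum_{j<\ell}\E_\Q D_j=\E_\Q[R_0-R_\ell]=O(L).
\]

On the interval $[0,4\Lambda]$ we have $z\ln^2z=O(z\ln z-z+1)$, since the ratio of the two functions extends continuously to $z=0$ and $z=1$. By \eqref{eq:jump}, when $j<\tau$,
\[
\E_\Q[Y_j^2\mid x_{[j]}]\le\E_{x_{j+1}}[\xi_j\ln^2\xi_j]=O\bigl(\E_{x_{j+1}}[\xi_j\ln\xi_j-\xi_j+1]\bigr)=O(D_j).
\]
Let $Z'$ be obtained from $Z$ by keeping only the terms with $j<\tau$. Then $\E_\Q Z'^2=O(L)$.

\smallskip
\noindent\textbf{Step 3: short initial segments rarely reveal.}
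Suppose that $\tau=\infty$ and that $[\ell]$ reveals $x$. Since $A\subseteq B$, we have $M_\ell\ge N_\ell/\Lambda\ge\eps^2s/\Lambda$, and hence $R_0-R_\ell\ge L-O(1)$. Now \eqref{eq:rate} forces $Z'=Z\ge\eps L/2$. By Chebyshev's inequality, $\Q(Z'\ge\eps L/2)=O(1/L)\le\eps$. Therefore
\[
\Q([\ell]\text{ reveals }x)\le2\eps.
\]
By symmetry, the same bound holds for every set of size $\ell$. More than $(1-\eps)rL/R$ values of $\ell$ are covered, each occurring as $|T|$ with probability $1/(r+1)$. Hence $\E_\Q[1-w]\ge(1-2\eps)(1-\eps)^2L/R$, which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\eps=\min\{\eta/16,1/100\}$, and take $\theta_0\le1/e$ from Proposition~\ref{pro:reveal}. Let $F$ be the symmetric set given by $\F$, and put $G=\partial F$, $\mu=\Pr(F)$ and $s=\Pr(G)$. Then $h=\ln(1/\mu)>0$ and $\mu\le s\le2\mu$. Write
\[
L=\ln(1/\theta),\qquad m=\min\{h,L\},\qquad t=\frac m{h+m}=\min\Bigl\{\frac12,\frac L{L+h}\Bigr\}.
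\]
By \eqref{eq:dict}, we must show that $k(s-\mu)/\mu\ge h+(1-\eta)m$.

For $x\in G$, let $U(x)=\{v:(x,v)\in F\}$ and $u(x)=\Pr(U(x))$. Split $G$ into $G_0=\{x\in G: u(x)<1/4\}$ and $G_1=G\setminus G_0$, and let $A_v=\{x\in G_1:v\notin U(x)\}$. Then
\begin{equation}\label{eq:gap}
s-\mu=\E[\one_G(1-u)]=\E_v\Pr(A_v)+\E[\one_{G_0}(1-u)].
\end{equation}
Each $A_v$ is symmetric and has measure at most $s-\delta(F)\le\theta s$. If $y\in U(x)$, then $x^{i\to y}\in G$ for every $i$, by the symmetry of $F$. So \eqref{eq:star} holds for $A_v$. Since $\ln(1/s)\le h$, Proposition~\ref{pro:reveal} gives
\begin{equation}\label{eq:save}
\Pr(x\in A_v\text{ and $T$ does not reveal $x$ for }A_v)\ge(1-4\eps)t\Pr(A_v).
\end{equation}

Given $T$ and $x_T$, let $g$, $g_0$, $g_1$ and $a(v)$ be the conditional probabilities of $G$, $G_0$, $G_1$ and $A_v$. Let $f(v)$ be the conditional probability that $(x,v)\in F$, so that $f\le g$. Expose the $k$ coordinates of a random point of $V^k$ one at a time. By telescoping and symmetry, for every function $\Psi$ on $[0,1]$,
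\begin{equation}\label{eq:chain}
\E\Psi(\one_F)-\Psi(\mu)=k\,\E_{T,x}\bigl[\E_v\Psi(f(v))-\Psi(\E_vf(v))\bigr].
\end{equation}
For $\Psi(z)=z\ln z$, the expression in brackets is denoted by $\Ent f$, and \eqref{eq:chain} reads $\mu h=k\,\E[\Ent f]$. We estimate $\Ent f$ in two cases.

\medskip
\noindent\textbf{Case 1:} $g\le\eps s$.

Put $z_0=\eps s$. Let $\Psi(z)=z\ln(z/z_0)-z+z_0$ for $z\le z_0$, and $\Psi(z)=0$ for $z\ge z_0$. This function is convex and nonnegative. So the bracket in \eqref{eq:chain} is always nonnegative, and it equals $\Ent f$ when $g\le z_0$. Since $1-\mu\le\min\{h,1\}\le m$, we get
\begin{equation}\label{eq:low}
k\,\E[\one_{\{g\le\eps s\}}\Ent f]\le\E\Psi(\one_F)=(1-\mu)\eps s\le2\eps\mu m.
\end{equation}

\noindent\textbf{Case 2:} $g>\eps s$.

We have $f=(g_1-a)+\E[\one_{G_0}\one_{U(x)}\mid x_T]$. The functional $\Ent$ is convex and positively homogeneous, and $\Ent\one_{U(x)}=u\ln(1/u)$. The inequality $\ln z\le z-1$, used twice, gives
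\[
\Ent(g_1-a)\le\E_v\Bigl[(g_1-a)\ln\frac{g_1-a}{g_1}+a\Bigr]\le\E_v\frac{a^2}{g_1},
\]
where all terms are read as $0$ if $g_1=0$. Thus
\[
\Ent f\le\E_v[a^2/g_1]+\E[\one_{G_0}u\ln(1/u)\mid x_T].
\]
We always have $a(v)^2/g_1\le a(v)$. If $T$ does not reveal $x$ for $A_v$, then $a(v)<\eps g$. In that event $a(v)^2/g_1\le2\eps a(v)$ when $g_1\ge g/2$, and $a(v)^2/g_1\le a(v)\le2\eps g_0$ when $g_1<g/2$. Hence
\[
\frac{a(v)^2}{g_1}\le a(v)-(1-2\eps)a(v)\one_{\{T\text{ does not reveal $x$ for }A_v\}}+2\eps g_0 .
\]
The right side is nonnegative in Case 1 too, so we may average it over all $T$, $x$ and $v$. For $u<1/4$ we have $u\ln(1/u)+2\eps<3/8<(1-u)/2$. Using \eqref{eq:save}, \eqref{eq:gap} and $t\le1/2$, we obtain
\begin{equation}\label{eq:high}
\begin{split}
\E[\one_{\{g>\eps s\}}\Ent f]&\le\bigl(1-(1-6\eps)t\bigr)\E_v\Pr(A_v)+\tfrac12\E[\one_{G_0}(1-u)]\\
&\le\bigl(1-(1-6\eps)t\bigr)(s-\mu)=\frac{h+6\eps m}{h+m}\,(s-\mu).
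\end{split}
\end{equation}

Combining \eqref{eq:low} and \eqref{eq:high} with $\mu h=k\,\E[\Ent f]$ yields
\[
\frac{k(s-\mu)}\mu\ge(h+m)\,\frac{h-2\eps m}{h+6\eps m}\ge(h+m)\Bigl(1-\frac{8\eps m}h\Bigr)\ge h+m-16\eps m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Part (i) follows from \eqref{eq:link} and Proposition~\ref{pro:upper}(b). The upper bound in (ii) follows from Proposition~\ref{pro:upper}(a) when $h\le\ln(k/h)$, and from Proposition~\ref{pro:upper}(c) otherwise.

For the lower bound in (ii), fix $0<\eta<1$ and let $k$ be large. Take a sequence satisfying \eqref{eq:def} with $s=s_k(d)$. Proposition~\ref{pro:upper}(a) gives $d/s\ge1-3h/k$. So for large $n$, Theorem~\ref{thm:iso} applies with $\theta=4h/k\le4/\sqrt k$. Here $L=\ln(1/\theta)=(1-o(1))\ln(k/h)$. By \eqref{eq:dict}, the theorem says that $\Pr(\partial F)\ge\psi(\Pr(F))$, where
\[
\psi(z)=z+\frac zk\Bigl(\ln\frac1z+(1-\eta)\min\Bigl\{\ln\frac1z,L\Bigr\}\Bigr).
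\]
The function $\psi$ is continuous and increasing on $(0,1]$, as its derivative is at least $1-2/k$ wherever it exists. Since $\Pr(F)\ge\delta(F)$, letting $n\to\infty$ gives $s\ge\psi(d)$. Using $\ln(1+z)\ge z-z^2/2$, we deduce that
\[
k\ln\frac sd\ge h+(1-\eta)\min\{h,L\}-\frac{2h^2}k .
\]
Finally, $h^2/k\le\min\{h/\sqrt k,1\}=o(\min\{h,\ln(k/h)\})$. As $\eta$ is arbitrary, (ii) follows.

Formula \eqref{eq:formula} follows from (i) when $h\ge\ln^2k$. For smaller $h$ it follows from (ii), because then $\min\{h,\ln(k/h)\}=(1+o(1))\min\{h,\ln k\}$.
\end{proof}

The deduction of Corollary~\ref{cor:cover} follows the argument of \cite{HZZ} for $k=3$.

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
For a constant $a$ and $d=\frac12-\frac a{2k}$, Theorem~\ref{thm:large} gives
\[
d+s_k(d)=1+\frac{\ln2-a+o(1)}k .
\]

First let $a=\ln2+\eta/2$, so that $d+s_k(d)<1$. Take a $k$-graph $\F$ on $n-1$ vertices from a sequence attaining $s_k(d)$, and add a vertex $v$ whose link is the complement of $\partial\F$. The minimum degree is at least $(d-o(1))\binom n{k-1}$. A copy of $K$ through $v$ would have another vertex in the part of $v$, and would thus give a member of $\partial\F$ in the link of $v$. So there is no such copy.

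Next let $a=\ln2-\eta/2$, so that $d+s_k(d)>1$, and let $H$ be as in the statement. Choose $\eps>0$ small in terms of $k$ and $\eta$. Call a $(k-1)$-set \emph{heavy} if it lies in at least $\eps^2n$ edges, and delete every edge containing a $(k-1)$-set that is not heavy. At most $\eps^2n^k$ edges are deleted, so at most $k\eps n$ vertices lose more than $\eps n^{k-1}$ edges. Delete these vertices as well. The remaining $k$-graph has minimum degree at least $d\binom n{k-1}$, and its shadow consists of heavy sets. Hence there are at least $(s_k(d)-O_k(\eps)-o(1))\binom n{k-1}$ heavy sets, and the link in $H$ of any vertex $v$ contains $\Omega(n^{k-1})$ of them.

So there are $\Omega(n^k)$ tuples $(x_1,\dots,x_k)$ avoiding $v$ such that $\{x_1,\dots,x_{k-1},v\}$ and $\{x_1,\dots,x_k\}$ are both edges of $H$. By a theorem of Erd\H os \cite{Erd}, a set of $\Omega(n^k)$ tuples contains a product $Y_1\times\dots\times Y_k$ with sides of any prescribed constant size. The sides are disjoint, and $Y_1,\dots,Y_{k-1},Y_k\cup\{v\}$ span a copy of $K$ through $v$.
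\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

In this section $k\ge4$ is fixed, $p$ is small, and implied constants depend only on $k$. We first compare $F$ with the independent sets of a sparse graph. We then compare this graph with a union of complete bipartite graphs.

A \emph{graph} on $V$ is a symmetric set $P\subseteq V^2$, and $\deg(v)=\Pr_y((v,y)\in P)$. A tuple $x\in V^j$ \emph{induces} the graph on $[j]$ in which distinct $i,i'$ are adjacent when $(x_i,x_{i'})\in P$. Let $I_j$ be the set of $j$-tuples that induce no edge.

Suppose that $F\subseteq V^k$ is symmetric and $\delta(F)\ge\Phi_k(p)$. Put $G=\partial F$, $H=V^r\setminus G$ and $\beta=1/k^2$, and define
\[
P=\{(a,b):\Pr(H\mid x_1=a,\,x_2=b)\ge\beta\}.
\]
No member of $F$ extends a member of $H$, so $\Pr(H\mid x_1=v)\le1-\delta(F)=O(p)$ for every $v$. Hence $\deg(v)=O(p)$ for every $v$. Let $H_+=I_r\setminus G$ and $H_-=G\setminus I_r$, and set
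\[
\lambda_-=\frac k{k-2}(1-\beta)^{\frac1{k-3}},\qquad\lambda_0=\frac k{k-2},\qquad\lambda_+=\frac k{k-5/2}.
\]
Note that $\lambda_-<\lambda_0<\lambda_+$.

\begin{proposition}\label{pro:flag}
We have $\Pr(I_k\setminus F)\ge(\lambda_+-O(p))\Pr(H_+)$ and $\Pr(F\setminus I_k)\le(\lambda_-+O(p))\Pr(H_-)$.
\end{proposition}

\begin{proof}
For the first inequality we may assume that $\Pr(H_+)>0$. Let $f=\one_{H_+}$, and define $\bar f(x)=\frac1k\sum_if(x_{-i})$ on $V^k$. Let $W_j$ be the squared norm of the degree $j$ part in the Efron--Stein decomposition of $f$ (see \cite[Section 8.3]{OD}). Then $\sum_jW_j=\E f$, and
\[
W_j\le\binom rj\bigl\|\E[f\mid x_{[j]}]\bigr\|_2^2\le\binom rj\bigl\|\E[f\mid x_{[j]}]\bigr\|_\infty\E f.
\]
Thus $W_0+W_1=O(p)\E f$. The function $\E[f\mid x_1,x_2]$ vanishes on $P$ and is less than $\beta$ elsewhere, so $W_2\le\frac12\E f$. Consequently
\[
\E\bar f^2=\frac1k\|f\|_2^2+\frac rk\|\E_{x_r}f\|_2^2=\sum_j\Bigl(1-\frac jk\Bigr)W_j\le\Bigl(\frac{k-5/2}k+O(p)\Bigr)\E f.
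\]
By the Cauchy--Schwarz inequality, the support of $\bar f$ has measure at least $(\lambda_+-O(p))\E f$. This support is disjoint from $F$. If it contains a tuple $x\notin I_k$, then for some $i$ we have $x_{-i}\in H_+$ and $x_i$ is adjacent to another entry of $x$. Such tuples have measure $O(p)\E f$. This proves the first inequality.

Now let $x\in F\setminus I_k$. Suppose that $x$ induces at least two edges. Deleting an index $i$ that lies in one of them but not in another leaves $x_{-i}\in H_-$, with $x_i$ adjacent to another entry. Such tuples have measure $O(p)\Pr(H_-)$.

It remains to count tuples that induce exactly one edge. For $(a,b)\in P$, let $B_{ab}$ be the set of $z\in V^{k-3}$ such that $(a,b,z)$ lies in $G$ and induces only the edge $\{1,2\}$. Then $\Pr(B_{ab})\le1-\beta$, and
\[
\binom r2\E_{a,b}[\one_P\Pr(B_{ab})]\le\Pr(H_-).
\]
If $(a,b,z')\in F$ induces only the edge $\{1,2\}$, then all $(k-3)$-subtuples of $z'$ lie in $B_{ab}$. By the Loomis--Whitney inequality \cite{LW}, such $z'$ have measure at most
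\[
\Pr(B_{ab})^{\frac{k-2}{k-3}}\le(1-\beta)^{\frac1{k-3}}\Pr(B_{ab}).
\]
Sum over the $\binom k2=\lambda_0\binom r2$ positions of the edge. The total measure is at most $\lambda_-\Pr(H_-)$.
\end{proof}

Put $q=\Pr(P)$, $\phi=\deg-q$ and $\nu=\E\phi^2$. Let $\tau$ be the probability that a triple induces a triangle, and let $\rho$ be the probability that a $4$-tuple induces exactly the path $1234$. Write $\omega=\nu+\tau+\rho$. The next proposition expresses independent set counts through these quantities. Comparisons of this kind for regular graphs appear in the work of Davies, Jenssen and Perkins \cite{DJP}.

\begin{proposition}\label{pro:count}
For $j\le k$,
\begin{align}
\Pr(I_j)&=\Phi_j(q)-\binom j3\tau-3\binom j4\rho+O(\nu)+O(p\omega),\label{eq:I}\\
\E[\phi(x_1)\one_{I_k}]&=-(k-1)\nu+O(p\omega).\label{eq:phiI}
\end{align}
\end{proposition}

\begin{proof}
For a graph $\Gamma$ on $[j]$, let $\one_\Gamma(x)$ indicate that the graph induced by $x$ contains $\Gamma$, and put $t(\Gamma)=\E\one_\Gamma$. If $\Gamma$ is rooted, let $t_v(\Gamma)$ be this expectation with the root fixed at $v$. We have $\one_{I_j}=\sum_\Gamma(-1)^{e(\Gamma)}\one_\Gamma$, and $t$ is multiplicative over components.

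We claim that for every rooted tree $S$ with $i\ge2$ vertices,
\begin{equation}\label{eq:tree}
\|t_\bullet(S)-q^{i-1}\|_2=O(p^{i-2}\sqrt\nu).
\end{equation}
The adjacency operator $J$ of $P$ on $L^2(V)$ has norm $O(p)$. If the root has one child, with subtree $S'$, then
\[
t_\bullet(S)-q^{i-1}=J\bigl(t_\bullet(S')-q^{i-2}\bigr)+q^{i-2}\phi .
\]
Otherwise $t_\bullet(S)$ is the product of the functions belonging to the branches at the root, and a branch with $i'$ edges contributes a factor that is $O(p^{i'})$ everywhere. In both cases \eqref{eq:tree} follows by induction. Next, delete a leaf of $S$ and root the remaining tree $S''$ at the neighbour of that leaf. Then $t(S)=q\,t(S'')+\E[\phi\cdot(t_\bullet(S'')-q^{i-2})]$, and induction gives $t(S)=q^{i-1}+O(\nu)$.

Let $\Gamma$ be connected, with $i$ vertices and a spanning tree $S$. Let $b(\Gamma)$ be $1$ if $\Gamma$ is bipartite and $0$ otherwise. We have $\one_\Gamma(x)=b(\Gamma)\one_S(x)$ unless $x$ induces a connected graph that is not complete bipartite. Such a graph contains a triangle or an induced path on four vertices. The tuples of the first kind have measure $O(p^{i-3}\tau)$, and those of the second kind have measure $O(p^{i-4}\rho)$. When $i=4$ and $x$ induces a path, the two indicators can differ only if $\Gamma$ is a $4$-cycle and the path is $S$. It follows that
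\[
t(\Gamma)=b(\Gamma)q^{i-1}+O(\nu)+O(p\omega),
\]
with two exceptions:
\[
t(K_3)=\tau,\qquad t(C_4)=q^3-\rho+O(\nu)+O(p\omega).
\]
A component with at least one edge has density $O(p)$. So if $\Gamma$ has two or more such components, then $t(\Gamma)$ differs from its term in $\Phi_j(q)$, up to sign, by $O(p\omega)$. There are $\binom j3$ triangles and $3\binom j4$ four-cycles on $[j]$, and \eqref{eq:I} follows.

For \eqref{eq:phiI}, the graphs $\Gamma$ in which vertex $1$ is isolated contribute nothing, as $\E\phi=0$. Otherwise let $\Gamma_1$ be the component of $1$, with a spanning tree $S$ rooted at $1$. Since $|\phi|=O(p)$,
\[
\E[\phi(x_1)\one_{\Gamma_1}]=b(\Gamma_1)\E[\phi\cdot t_\bullet(S)]+O(p\omega).
\]
The expectation on the right equals $\nu$ if $S$ is an edge, and is $O(p\nu)$ otherwise by \eqref{eq:tree}. Any further component with an edge multiplies the term by $O(p)$. So only the $k-1$ graphs consisting of a single edge at $1$ contribute more than $O(p\omega)$.
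\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\textbf{The lower bound.}
We show that in the setting above there is $c=c(k)>0$ with
\begin{equation}\label{eq:stab}
\Pr(G)\ge\Phi_r(p)+c\bigl(\Pr(H_+)+\Pr(H_-)+\omega\bigr).
\end{equation}
We have $q=O(p)$, and $\Phi_j'(z)=-\binom j2+O(p)$ for $z=O(p)$. By Cauchy's mean value theorem, there is $\lambda=\lambda_0+O(p)$ such that
\begin{equation}\label{eq:secant}
\Phi_k(q)-\lambda\Phi_r(q)=\Phi_k(p)-\lambda\Phi_r(p).
\end{equation}
Let $C$ be a large constant, and let $p$ be small in terms of $C$. The weight $w=1+C\phi=1+O(Cp)$ is positive and has mean $1$. So the degree condition gives $\Phi_k(p)\le\E[w(x_1)\one_F]$. Also $\Pr(G)=\Pr(I_r)-\Pr(H_+)+\Pr(H_-)$. By Proposition~\ref{pro:flag},
\begin{align*}
\Phi_k(p)-\lambda\Pr(G)\le{}&\E[w(x_1)\one_{I_k}]-\lambda\Pr(I_r)\\
&-(\lambda_+-\lambda_0-O(Cp))\Pr(H_+)-(\lambda_0-\lambda_--O(Cp))\Pr(H_-).
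\end{align*}
By Proposition~\ref{pro:count},
\begin{align*}
\E[w(x_1)\one_{I_k}]-\lambda\Pr(I_r)={}&\Phi_k(q)-\lambda\Phi_r(q)-\bigl(C(k-1)-O(1)\bigr)\nu+O(Cp\omega)\\
&-\Bigl(\binom k3-\lambda\binom r3\Bigr)\tau-3\Bigl(\binom k4-\lambda\binom r4\Bigr)\rho .
\end{align*}
We have $\binom kj-\lambda_0\binom rj=\binom kj\frac{j-2}{k-2}>0$ for $j=3,4$. So for large $C$ and small $p$, each of $\Pr(H_+)$, $\Pr(H_-)$, $\nu$, $\tau$ and $\rho$ has a negative coefficient that is bounded away from $0$. Together with \eqref{eq:secant}, this proves \eqref{eq:stab}.

A sequence attaining $s_k(\Phi_k(p))$ has $\delta(F)\ge\Phi_k(p_n)$ for some $p_n\to p$. Applying \eqref{eq:stab} with $p_n$ gives $s_k(\Phi_k(p))\ge\Phi_r(p)$.

\medskip
\noindent\textbf{The case of equality.}
The $k$-graphs $\C^k_m$ give equality for $p=\frac1{2m}$. Conversely, suppose that equality holds for some $p$. Along any sequence attaining it, \eqref{eq:stab} shows that $\Pr(H_+)$, $\Pr(H_-)$ and $\omega$ tend to $0$. Then \eqref{eq:I} gives $\Phi_r(q)\to\Phi_r(p)$, so $q\to p$.

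The graph $P$, with its loops removed, has $o(n^3)$ triangles and $o(n^4)$ induced four-vertex paths. By the induced removal lemma \cite{AFKS}, changing $o(n^2)$ pairs destroys all of these. The result is a disjoint union of complete bipartite graphs and isolated vertices. Since $\nu\to0$, all but $o(n)$ of its vertices have degree $(p+o(1))n$. Hence all but $o(n)$ vertices lie in components whose two sides have size $(p+o(1))n$. If there are $m$ such components, then $2mp=1$.

Finally, Proposition~\ref{pro:flag} gives $\Pr(F\setminus I_k)\to0$, while $\Pr(F)\ge\Phi_k(p)-o(1)=\Pr(I_k)-o(1)$. So $\F$ differs from a copy of $\C^k_m$ in $o(n^k)$ edges.

\medskip
\noindent\textbf{The upper bound.}
We build a graph $P$ on a space of measure $1$. Take $\lfloor\frac1{2p}\rfloor-1$ disjoint complete bipartite graphs with sides of measure $p$. The remaining part has measure $2\ell$, where $p\le\ell<2p$. Regard it as two copies of a circle of length $\ell$, and join points of different copies when their distance on the circle is at most $(p-Cp^3)/2$. Here $C$ is a large constant.

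Let $\Gamma$ be connected and rooted, with $i\ge2$ vertices. For $v$ in one of the complete bipartite graphs, $t_v(\Gamma)=b(\Gamma)p^{i-1}$. For $v$ in the remaining part, $t_v(\Gamma)-b(\Gamma)p^{i-1}$ equals $-Cp^3$ if $i=2$, is $O(Cp^4)$ if $i=3$, and is at most $p^3$ in absolute value if $i\ge4$. In particular $t(\Gamma)=b(\Gamma)p^{i-1}+O(Cp^4)$. By inclusion--exclusion, $\Pr(I_k\mid x_1=v)$ equals $\Phi_k(p)+O(Cp^4)$ for the first kind of vertex, and
\[
\Phi_k(p)+(k-1)Cp^3+O(p^3)+O(Cp^4)
\]
for the second kind. Fixing $C$ large, we get
\[
\delta(I_k)\ge\Phi_k(p)-O(p^4),\qquad\Pr(\partial I_k)\le\Pr(I_r)\le\Phi_r(p)+O(p^4).
\]
Replace $p$ by $p-C'p^4$ for a large constant $C'$, and apply \eqref{eq:sample}.
\end{proof}

\section{Concluding remarks}

We have not determined $s_k(d)$ for a fixed $k\ge4$ and all $d$. Even near $d=1$, Theorem~\ref{thm:exact} leaves a gap of $O((1-d)^4)$ between consecutive cross-polytopes. The term $\rho$ in \eqref{eq:stab} suggests that closing it requires finding the regular triangle-free graphs of a given density with the most $4$-cycles. This term is absent for triple systems, which explains why the curve of \cite{FZ} is attained on a whole interval.

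Our proof gives no useful value of $p_0$. For $m=1$ the $k$-graph $\C^k_m$ consists of two disjoint cliques, and it is extremal by \eqref{eq:link}. The transition at $d=1/k$ in Theorem~\ref{thm:large} suggests that for large $k$ the cross-polytopes stop being extremal when $m$ drops to about $k^2/\ln k$.

\begin{problem}
For which pairs $(k,m)$ does $\C^k_m$ attain $s_k(\Phi_k(\frac1{2m}))$? In particular, does $\C^4_m$ do so for every $m$?
\end{problem}

For $d<e^{-\sqrt k}$, Theorem~\ref{thm:large}(i) determines $(k-1)\ln(s_k(d)/d)$ up to an additive $\ln k$. It would be interesting to find the second-order term in this range. We expect it to depend on how well $d^{1/(k-1)}$ can be approximated by fractions with small denominators.

\end{document}
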